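# A Time-Varying Fine Structure Constant without Copies of the Standard Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a technically natural model of ultralight scalar dark matter that couples linearly to the photon and needs no copies of the Standard Model. The coupling is mediated by two dark photons with masses of a few tens of MeV. Collective symmetry breaking switches it off at higher momenta, so that Standard Model loops of any order contribute only logarithmically to the scalar mass. The natural coupling exceeds the usual estimate with a 10 TeV cutoff by a factor of $8\times10^{4}$. With a single twin sector, every coupling weaker than gravity that is allowed by clocks and equivalence principle tests becomes natural. The existing $\mathbb Z_N$ model requires at least five sectors. The abundance arises from ordinary misalignment, and the dark photons can be searched for at accelerators.

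## I. Introduction

Most of the matter in the universe is not described by the Standard Model (SM) [1]. One simple candidate is a very light scalar field that is displaced from its minimum during inflation and later oscillates about it [2]. If this field controls the fine structure constant, then $\alpha$ oscillates at a frequency set by the scalar mass. Clocks, cavities and interferometers are searching for this effect [3,4].

These searches face a naturalness problem. The coupling is conventionally written as [5]

$$
-\frac{1}{4e^2}F_{\mu\nu}F^{\mu\nu}\,(1-d_e\kappa\phi),\qquad \kappa=\sqrt{4\pi G_N}=\frac{1}{3.44\times10^{18}\ {\rm GeV}} .\tag{1}
$$

If this operator remains pointlike up to a cutoff $\Lambda$, it generates a mass [6]

$$
\delta m^2\sim\frac{e^2d_e^2\kappa^2}{(16\pi^2)^2}\Lambda^4 .\tag{2}
$$

For $\Lambda=10$ TeV, requiring $\delta m^2\le m_\phi^2$ gives $d_e\lesssim1.8\times10^{4}\,(m_\phi/{\rm eV})$. At $m_\phi=10^{-13}$ eV this is $2\times10^{-9}$, whereas equivalence principle (EP) tests reach $d_e\sim10^{-4}$ [7]. The gap is wider still at the masses probed by optical clocks [8].

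Brzeminski, Chacko, Dev and Hook [6] closed this gap using the mechanism of Ref. [9]. Their model has $N\ge5$ copies of the SM related by a $\mathbb Z_N$ symmetry, and it assumes that only one copy is reheated. The same mechanism has since been applied to a scalar-dependent kinetic mixing [10] and to quadratic couplings [11]. The copies can be avoided when the varying quantity is a dark fermion mass instead of a SM parameter [12].

Other approaches have also been explored. A single twin sector protects a quadratic coupling [13], but it does not remove Eq. (2). A supersymmetric dilaton can be naturally light, but its couplings are unobservably small [14]. Relaxion and Nelson–Barr dark matter act primarily on the Higgs and flavor sectors [15]. To our knowledge, $\mathbb Z_N$ copies remain the only symmetry known to protect an observable linear coupling that is dominantly to photons.

In this paper we protect this coupling without copying the SM. Atoms measure $\alpha$ at momenta below an MeV, while Eq. (2) comes from momenta near $\Lambda$. It is therefore enough for $\phi$ to change $\alpha$ only in the infrared. We achieve this with two kinetically mixed dark photons [16] and a pair of symmetries, either of which would keep $\phi$ massless. The idea of collective breaking is taken from little Higgs models [17], and the cancellation resembles the one that Weinberg's sum rules produce in the pion mass splitting [18]. The closest earlier model in field content is that of Gan and Liu [10]. There the photon coupling is pointlike up to a heavy messenger scale, and copies of the SM are still needed.

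For dark photon parameters that are allowed by experiment, we find that the scalar mass is natural if

$$
d_e\le1.4\times10^{9}\,\frac{m_\phi}{\rm eV}\quad\text{(SM alone)},\qquad
d_e\le4.5\times10^{13}\,\frac{m_\phi}{\rm eV}\quad\text{(SM and one twin)}.\tag{3}
$$

The same mechanism suppresses the thermal potential, so the cosmology is that of standard misalignment. The first model needs no assumption about asymmetric reheating.

Section II defines the model and computes its potential. Section III treats the relic abundance. Section IV compares the couplings with experiment and with Ref. [6], and Sec. V concludes.

## II. The Framework

We add to the SM two real scalars $\Phi_a$ and two abelian vectors $X^a_\mu$ with Stückelberg masses, where $a=1,2$. The hypercharge kinetic term is normalized as $-B_{\mu\nu}^2/4g'^2$. The Lagrangian is

$$
\begin{aligned}
\mathcal L={}&\mathcal L_{\rm SM}+\sum_a\left[\frac12(\partial\Phi_a)^2-\frac{1}{4g_a^2}\Big(X^a_{\mu\nu}-\frac{q\,\Phi_a}{2f}B_{\mu\nu}\Big)^2\right]\\
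&+\frac{v^2}{2}\sum_aX^a_\mu X^{a\mu}-\frac\lambda4\Big(\sum_a\Phi_a^2-4f^2\Big)^2-V_0 .
\end{aligned}\tag{4}
$$

We treat it as an effective theory with cutoff $\Lambda=10$ TeV. An exact parity, $(\Phi,X)\to-(\Phi,X)$, forbids a constant kinetic mixing.

The form of Eq. (4) is fixed by two approximate symmetries. The first is the shift

$$
\Phi_a\to\Phi_a+c_a,\qquad X^a_\mu\to X^a_\mu+\frac{q\,c_a}{2f}B_\mu ,\tag{5}
$$

under which no SM field transforms. It is exact for the first line of Eq. (4) and is broken by $v$ and $\lambda$. For $v=0$, dualizing $X^a$ turns the interaction into the dark axion portal [19] and Eq. (5) into an ordinary axion shift.

The second symmetry is an $O(2)$ that rotates $\Phi_a$ and $X^a$ together. It is respected by $v$ and $\lambda$ and broken by $g_1\neq g_2$.

On the circle of minima we write

$$
\Phi_a=2f\,n_a,\qquad n=\Big(\cos\frac\theta2,\ \sin\frac\theta2\Big),\tag{6}
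$$

so that $f\theta$ is canonically normalized. Either symmetry alone would make $\theta$ an exact Goldstone boson, so a radiative potential requires both to be broken. The last term in Eq. (4) is a soft, traceless mass matrix for $\Phi_a$,

$$
V_0=-m_0^2f^2\cos(\theta-\theta_0),\tag{7}
$$

with an arbitrary phase $\theta_0$. We call the theory natural if the largest curvature $\delta m^2$ of the radiative potential does not exceed the physical $m_\phi^2$. Neither the mass nor the position of the minimum then requires a cancellation.

### A. Coupling to photons

The $X^a$ appear quadratically and can be integrated out exactly. For constant $\theta$ and Euclidean momentum $p^2=s$, their transverse components enter the action as

$$
\frac12\sum_a\left[\frac{s}{g_a^2}\,|X^a-qn_aB|^2+v^2|X^a|^2\right].\tag{8}
$$

The longitudinal components and the functional determinant do not depend on $\theta$. The stationary point is $X^a=qn_aB\,s/(s+m_a^2)$, with $m_a=g_av$. Substituting it leaves the term $s\,\Pi\,|B|^2/2e^2$, where

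$$
\Pi(s,\theta)=\mu^2\sum_a\frac{n_a^2}{s+m_a^2},\qquad \mu\equiv eqv .\tag{9}
$$

This describes two dark photons with masses $m_a$ and kinetic mixings $\epsilon_an_a$, where $\epsilon_a=\mu/m_a\ll1$. We take $m_1<m_2$ and define $m_X^2=m_1m_2$.

Using $n_{1,2}^2=(1\pm\cos\theta)/2$, we find

$$
\Pi=\Pi_0(s)+A\,G(s)\cos\theta,\qquad A=\frac{\epsilon_1^2-\epsilon_2^2}{2},\qquad G(s)=\frac{m_1^2m_2^2}{(s+m_1^2)(s+m_2^2)} .\tag{10}
$$

The form factor satisfies $G(0)=1$ and falls as $1/s^2$. The shift symmetry has removed the constant term at large $s$. The $O(2)$ has made the $1/s$ term proportional to $n_1^2+n_2^2=1$.

At momenta well below $m_1$, the photon kinetic term is multiplied by $1+\Pi(0,\theta)$. We expand about the minimum of the full potential, $\theta=\theta_m+\phi/f$, and compare with Eq. (1) to obtain

$$
d_e=\frac{A\sin\theta_m}{\kappa f}.\tag{11}
$$

Since $\theta_0$ is arbitrary, $\sin\theta_m$ is generically of order one. Corrections from the time dependence of $\theta$ are suppressed by powers of $m_\phi/m_X$.

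### B. Radiative potential

We now compute the vacuum energy at fixed $\theta$, including all SM and dark photon loops. Loops of $\Phi$ itself are estimated in Appendix B. They are negligible for $\lambda\lesssim10^{-21}$, a value that is protected by Eq. (5) and still allows a radial mode at the TeV scale.

Write the exact transverse propagator of $B$ as $e^2z(s)/s$. The action depends on $\theta$ only through $\Pi$, so differentiating the path integral gives

$$
\frac{dV_{\rm rad}}{d\theta}=\frac32\int\!\frac{d^4p}{(2\pi)^4}\,z(s)\,\frac{\partial\Pi}{\partial\theta}=-\frac{3A\sin\theta}{32\pi^2}\int_0^{\Lambda^2}\!ds\,s\,G(s)\,z(s).\tag{12}
$$

The factor of 3 counts the transverse directions. All SM effects, including top quark, Higgs and hadronic loops, are contained in $z$. The dependence of $z$ on $\theta$ is of relative order $A$, and we drop it.

Because $B_{\mu\nu}$ is gauge invariant, it has a spectral representation with positive density,

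$$
z(s)=1+\int d\sigma\,\varrho(\sigma)\,\frac{s}{s+\sigma},\qquad\varrho\ge0 ,\tag{13}
$$

where the first term is the photon pole. Thus $z$ increases monotonically from 1 to $z(\Lambda^2)\simeq g'^2(\Lambda)/e^2$. At 10 TeV, $4\pi/g'^2\simeq93$, so $1\le z<1.5$. Integrating Eq. (12) gives

$$
V_{\rm rad}=A\Lambda_X^4\cos\theta,\qquad \Lambda_X^4=\frac{3\bar z}{32\pi^2}\,m_X^4L,\qquad 1\le\bar z<1.5,\tag{14}
$$

where $\bar z$ is a weighted average of $z$ and

$$
L=\int_0^{\Lambda^2}\!\frac{s\,ds}{(s+m_1^2)(s+m_2^2)}\simeq\ln\frac{\Lambda^2}{m_1^2}-\frac{m_2^2}{m_2^2-m_1^2}\ln\frac{m_2^2}{m_1^2}.\tag{15}
$$

No power of the cutoff or of a SM mass enhances the potential, at any order in the SM couplings.

As a check, to first order in $\mu^2$ the vector masses are $M_a^2=m_a^2+\mu^2n_a^2$. Their sum is independent of $\theta$, so the quadratic divergence cancels. The Coleman–Weinberg potential $(3/64\pi^2)\sum_aM_a^4\ln(M_a^2/\Lambda^2)$ then reproduces the logarithm in Eq. (14) with $\bar z=1$.

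Combining Eqs. (11) and (14), the estimate in Eq. (2) is replaced by

$$
\delta m^2=\frac{A\Lambda_X^4}{f^2}=d_e^2\kappa^2\,\frac{\Lambda_X^4}{A\sin^2\theta_m}.\tag{16}
$$

For numerical values we use the benchmark

$$
m_1=30\ {\rm MeV},\qquad m_2=45\ {\rm MeV},\qquad\mu=18\ {\rm keV},\qquad\theta_m=\pi/2 .\tag{17}
$$

It is obtained, for example, from $v=10$ TeV, $g_1=3\times10^{-6}$, $g_2=4.5\times10^{-6}$ and $q=6\times10^{-9}$. It gives $A=10^{-7}$, $m_X=37$ MeV and $L=24$. With the least favorable value of $\bar z$,

$$
\Lambda_X^4=6.2\times10^{-7}\ {\rm GeV}^4\simeq(28\ {\rm MeV})^4 .\tag{18}
$$

Smaller values of $A$ are reached by reducing the mass splitting at fixed $m_X$ and $\mu$. This is natural, since the $O(2)$ is restored when $m_1=m_2$.

### C. Adding a twin sector

The factor $1/A$ in Eq. (16) appears because the potential is of first order in $A$. Following Refs. [6,9,13], we can cancel that order with an exchange symmetry.

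Consider $N\ge2$ sectors, each containing a SM and its own two dark photons. Sector $k$ couples to $\Phi$ rotated by $\pi k/N$, so it sees the angle $\theta_k=\theta+2\pi k/N$. A rotation of $\Phi$ by $\pi/N$ can be undone by permuting the sectors cyclically and reversing the sign of one pair of dark photons. This symmetry is broken only softly, by $V_0$.

At order $A^j$ each sector contributes the same coefficient times $\cos^j\theta_k$. The sum over $k$ is independent of $\theta$ for $j<N$. For $j=N$ it equals $2^{1-N}N\cos N\theta$ plus a constant [9].

To leading order in $\alpha$, the potential is $(3/32\pi^2)\sum_k\int ds\,s\ln[1+z\,\Pi(s,\theta_k)]$. Its first nonconstant term is therefore

$$
V_{\rm rad}=(-1)^{N+1}\frac{3}{16\pi^2}\Big(\frac A2\Big)^NI_N\cos N\theta,\qquad I_N=\int_0^\infty ds\,s\,G^N .\tag{19}
$$

The integral converges at $s\sim m_X^2$, where we have set $z=1$. Since $m_1^2+m_2^2\ge2m_X^2$, we have $G\le(1+s/m_X^2)^{-2}$, and hence

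$$
I_N\le\frac{m_X^4}{(2N-1)(2N-2)} .\tag{20}
$$

We will need only $N=2$, for which

$$
\delta m^2\le\frac{A^2m_X^4}{32\pi^2f^2}=d_e^2\kappa^2\,\frac{m_X^4}{32\pi^2\sin^2\theta_m}.\tag{21}
$$

The form factor is essential here. For a pointlike coupling, $G=1$, we would have $I_2=\Lambda^4/2$, and the twin would leave the quartic divergence in place.

## III. Cosmological history

We assume that $\theta$ is homogenized by inflation, that the inflationary Hubble rate is below the mass of the radial mode, and that the reheat temperature is below $\Lambda$. For $N=2$ we also assume, as in Ref. [6], that only our sector is reheated.

The dark photons thermalize with the SM and decay to $e^+e^-$ in less than $10^{-13}$ s. Their abundance is exponentially small by neutrino decoupling. The corresponding cosmological limit applies only to masses below about 10 MeV [20].

In the harmonic approximation the scalar obeys

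$$
\ddot\phi+3H\dot\phi+m_\phi^2\phi=-\frac{\partial V_T}{\partial\phi},\qquad V_T=A\,w(T)\cos\theta .\tag{22}
$$

We show in Appendix A that, to leading order in $\alpha$,

$$
0\le w(T)\le\frac{3m_X^3T}{16\pi},\qquad\int_0^\infty dT\,\frac{w(T)}{T^{9/2}}\le0.103\,m_X^{1/2}.\tag{23}
$$

A pointlike coupling would instead give $w\propto T^4$ at high temperature.

We first neglect $V_T$. During radiation domination, the solution with initial displacement $f\theta_i$ is

$$
\phi=f\theta_i\,\Gamma(5/4)\Big(\frac{2}{m_\phi t}\Big)^{1/4}J_{1/4}(m_\phi t).\tag{24}
$$

Its energy density at late times is $\rho_\phi=(4/\pi)\,\Gamma(5/4)^2f^2\theta_i^2m_\phi^{1/2}H^{3/2}$. The observed ratio of dark matter density to entropy density is 0.44 eV. Matching it requires

$$
f\theta_i=8.2\times10^{14}\ {\rm GeV}\left(\frac{10^{-13}\ {\rm eV}}{m_\phi}\right)^{1/4}\Big(\frac{g_*}{10.75}\Big)^{1/8}.\tag{25}
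$$

Below we set $\theta_i=1$ and $g_*=10.75$. We now check that $V_T$ is a small correction for $A\le10^{-7}$.

### A. $m_\phi\lesssim10^{-12}$ eV

Let $\delta\phi$ be the response to the thermal force, whose magnitude is at most $Aw/f$. The variable $y=a^{3/2}\delta\phi$, where $a$ is the scale factor, satisfies

$$
\ddot y+\omega^2y=-a^{3/2}\,\partial_\phi V_T,\qquad\omega^2=m_\phi^2+\frac{3}{16t^2}.\tag{26}
$$

Since $\omega$ decreases with time, $(\dot y^2+\omega^2y^2)^{1/2}$ grows no faster than $a^{3/2}Aw/f$. At late times this quantity equals $m_\phi a^{3/2}$ times the amplitude of $\delta\phi$. The same quantity for the dark matter is the constant $a^{3/2}\sqrt{2\rho_{\rm DM}}$. The fractional change in the final amplitude is therefore at most

$$
\frac Af\int\frac{dT}{T}\,\frac{w(T)}{H\sqrt{2\rho_{\rm DM}}}\le200\,\frac{A}{\kappa f}.\tag{27}
$$

Here we used Eq. (23), together with $H=1.54\,\kappa T^2$ and $2\rho_{\rm DM}=4.15\ {\rm eV}\times T^3$. The right side is at most 0.15 at $10^{-12}$ eV, and it scales as $m_\phi^{1/4}$.

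### B. $m_\phi\gtrsim10^{-12}$ eV

In this range the field starts to oscillate while the dark photons are still in the bath. The thermal curvature is bounded by $m_T^2\equiv Aw/f^2$. At the time when $H=m_\phi$, Eqs. (23) and (25) give

$$
\frac{m_T^2}{m_\phi^2}\le0.07\left(\frac{10^{-12}\ {\rm eV}}{m_\phi}\right).\tag{28}
$$

At higher temperatures the bound on $m_T^2/H^2$ falls as $T^{-3}$, so the field is frozen. At lower temperatures $V_T$ is a small perturbation that varies on the Hubble timescale, so the comoving number density is adiabatically conserved.

Equation (25) thus holds in both regimes. In particular, the field is not driven to a vacuum with vanishing linear coupling, as can happen for odd $N$ in Ref. [6].

## IV. Signal

If $\phi$ is all of the dark matter, the local oscillation amplitude is

$$
\frac{\Delta\alpha}{\alpha}=d_e\kappa\,\frac{\sqrt{2\rho_{\rm local}}}{m_\phi},\tag{29}
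$$

where $\sqrt{2\rho_{\rm local}}=2.5\times10^{-21}\ {\rm GeV}^2$ for a density of 0.4 GeV/cm$^3$.

Electronic transitions involve momenta far below $m_X$, so they see the full $d_e$. Nuclear Coulomb energies partly resolve the form factor. We estimate in Appendix C that this relaxes the long-range MICROSCOPE limit from $d_e\lesssim4\times10^{-5}$ to $d_e\lesssim10^{-4}$.

### A. Natural Couplings

Imposing $\delta m^2\le m_\phi^2$ in Eqs. (16) and (21), we find that the theory is natural for

$$
|d_e|\le|\sin\theta_m|\,\frac{m_\phi}{\kappa}\times
\begin{cases}\sqrt A/\Lambda_X^2, & N=1,\\[2pt] \sqrt{32}\,\pi/m_X^2, & N=2.\end{cases}\tag{30}
$$

The benchmark then gives Eq. (3). These conditions are independent of how the dark matter is produced. They exceed the estimate from Eq. (2) by factors of $8\times10^4$ and $2.5\times10^9$, respectively.

For $N=1$, the natural coupling reaches $10^{-4}$ at $m_\phi=7\times10^{-14}$ eV. Saturating the bound gives $\Delta\alpha/\alpha=10^{-21}$, and is possible with a sub-Planckian $f$ for $m_\phi\gtrsim10^{-16}$ eV.

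For $N=2$, the natural amplitude extends to $\Delta\alpha/\alpha=3.3\times10^{-17}$ at every mass. We compare this with experiment in three ranges.

- From $10^{-22}$ to $2\times10^{-17}$ eV, Ref. [8] limits the modulation of a frequency ratio with sensitivity coefficient 6.95 to about $2\times10^{-17}$. Including its factor of 3 for the stochastic field amplitude, this requires $\Delta\alpha/\alpha\lesssim9\times10^{-18}$.
- From $2\times10^{-17}$ to $2\times10^{-14}$ eV, the naturalness bound is at least $9\times10^{-4}$, which is above the MICROSCOPE limit.
- Above $2.3\times10^{-14}$ eV, the naturalness bound exceeds $d_e=1$.

One twin sector therefore makes natural every experimentally allowed coupling with $d_e\le1$ and $m_\phi\ge10^{-22}$ eV.

### B. Results with Misalignment

We next require the observed abundance from an initial angle of order one. Equation (25) fixes $f$, and the restriction $A\le10^{-7}$ becomes

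$$
d_e\le4.2\times10^{-4}\left(\frac{m_\phi}{10^{-13}\ {\rm eV}}\right)^{1/4}.\tag{31}
$$

For $N=2$ this is the only condition beyond Eq. (3). For $N=1$, naturalness at fixed $f$ requires $A\le m_\phi^2f^2/\Lambda_X^4$, or

$$
d_e\le\frac{m_\phi^2f}{\kappa\Lambda_X^4}=4.5\times10^{-5}\left(\frac{m_\phi}{10^{-13}\ {\rm eV}}\right)^{7/4}.\tag{32}
$$

Table I compares the resulting couplings with those of Ref. [6].

| $m_\phi$ [eV] | $f$ [GeV] | $N=1$ | $N=2$ | Ref. [6], $N=5$ | Ref. [6], $N=6$ |
|---|---|---|---|---|---|
| $10^{-20}$ | $4.6\times10^{16}$ | negligible | $4.5\times10^{-7}$ | $1.8\times10^{-9}$ | $3.9\times10^{-8}$ |
| $10^{-18}$ | $1.5\times10^{16}$ | negligible | $2.4\times10^{-5}$ | $2.3\times10^{-8}$ | $3.9\times10^{-7}$ |
| $10^{-16}$ | $4.6\times10^{15}$ | $2.6\times10^{-10}$ | $7.5\times10^{-5}$ | $2.9\times10^{-7}$ | $3.9\times10^{-6}$ |
| $10^{-14}$ | $1.5\times10^{15}$ | $8.1\times10^{-7}$ | $2.4\times10^{-4}$ | $3.6\times10^{-6}$ | $3.9\times10^{-5}$ |
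| $10^{-13}$ | $8.2\times10^{14}$ | $4.5\times10^{-5}$ | $4.2\times10^{-4}$ | $1.3\times10^{-5}$ | $1.2\times10^{-4}$ |
| $10^{-12}$ | $4.6\times10^{14}$ | $7.5\times10^{-4}$ | $7.5\times10^{-4}$ | $4.5\times10^{-5}$ | $3.9\times10^{-4}$ |

*Table I. The largest natural $d_e$ that gives the observed abundance with $\theta_i=1$, before limits on $d_e$ are imposed. The last two columns evaluate the overdamped formula of Ref. [6] for 10 TeV fermions. They rise by factors of 6.3 and 4.6 for 1 TeV fermions. Thermal effects can raise the $N=6$ entries by about a factor of 2 at the largest masses.*

With the SM alone, the coupling overtakes the tabulated five-sector result at $m_\phi\approx4\times10^{-14}$ eV. Below that mass it is smaller, and the twin is needed to do better. With the twin, the coupling exceeds both the five-sector and six-sector results throughout the table, by up to three orders of magnitude. The ten- and eleven-sector models of Ref. [6] lie above Eq. (31), but at couplings that are already excluded in this mass range.

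The single-sector model gives its largest signals above about $10^{-15}$ eV. This overlaps the range targeted by MAGIS, AION and AEDGE [21].

### C. Dark Photon Searches

The benchmark dark photons have mixings $\epsilon_an_a=4.2\times10^{-4}$ and $2.8\times10^{-4}$, and they decay to $e^+e^-$. Their branching ratios in pion decay are

$$
{\rm Br}(\pi^0\to\gamma X^a)\simeq2\epsilon_a^2n_a^2\Big(1-\frac{m_a^2}{m_\pi^2}\Big)^3=3.1\times10^{-7},\quad1.1\times10^{-7}.\tag{33}
$$

These are below the NA48/2 limits, which are of order $10^{-6}$ [22]. Their decay length is only 2.5 m even at an energy of 5 TeV. They therefore do not reach FASER, which is 480 m from the collision point [23]. Their contribution to the electron anomalous magnetic moment is about $5\times10^{-14}$, below present sensitivity.

The benchmark thus lies in the gap between prompt and long-baseline searches, which is the target of the proposed LHCb search in charm decays [24]. Equation (30) weakens as $1/m_X^2$, so a large natural oscillation of $\alpha$ in this framework requires the dark photons to be light.

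## V. Conclusions

An observable oscillation of $\alpha$ can be natural with a single copy of the SM. Two collectively broken symmetries confine the variation of $\alpha$ to momenta below a few tens of MeV, and that scale replaces the cutoff in the scalar potential. With the SM alone, natural couplings reach the level of current EP tests near $m_\phi=10^{-13}$ eV. With one twin they cover the whole allowed range with $d_e\le1$, and ordinary misalignment populates the part given by Eq. (31).

The model is an effective theory. We have assumed that physics above the cutoff respects its symmetry structure, and we have not constructed an ultraviolet completion. The form factor also changes the sensitivity of the thorium nuclear clock [25], which remains to be computed.

The framework predicts two light $e^+e^-$ resonances. For a given clock signal, it also predicts less EP violation than a pointlike coupling does. Either observation would help distinguish it from the $\mathbb Z_N$ model.

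## Appendix A: Finite Temperature Effects

To leading order in $\alpha$, the free energy depends on $\theta$ through the masses $M_a^2=m_a^2+\mu^2n_a^2$. The free energy density $\mathcal F$ of a massive vector satisfies

$$
\frac{\partial\mathcal F}{\partial m^2}=\frac32K(m),\qquad K(m)=\int\!\frac{d^3k}{(2\pi)^3}\frac{n_B(E)}{E},\tag{A1}
$$

where $E^2=k^2+m^2$ and $n_B$ is the Bose distribution. It follows that $V_T=\tfrac34\mu^2[K(m_1)-K(m_2)]\cos\theta$.

An integration by parts gives $\partial K/\partial m^2=-(4\pi^2)^{-1}\int_0^\infty dk\,n_B/E$. Using $\mu^2=2Am_X^4/(m_2^2-m_1^2)$, we obtain

$$
w(T)=\frac{3m_X^4}{8\pi^2}\left\langle\int_0^\infty dk\,\frac{n_B(E)}{E}\right\rangle ,\tag{A2}
$$

where the brackets denote a uniform average over $m_1^2\le m^2\le m_2^2$. Since $\langle m^{-4}\rangle=m_X^{-4}$, Jensen's inequality gives $\langle m^{-p}\rangle\le m_X^{-p}$ for $0<p\le4$.

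The first bound in Eq. (23) follows from $n_B\le T/E$ and $\int_0^\infty dk/E^2=\pi/2m$. For the second we use

$$
\int_0^\infty\! dT\,\frac{n_B}{T^{9/2}}=\frac{\Gamma(\frac72)\zeta(\frac72)}{E^{7/2}},\qquad
\int_0^\infty\!\frac{dk}{E^{9/2}}=\frac{\sqrt\pi\,\Gamma(\frac74)}{2\,\Gamma(\frac94)\,m^{7/2}} .\tag{A3}
$$

The numerical coefficients are 3.745 and 0.719. Their product with $3/8\pi^2$ is less than 0.103.

For $m_e\ll T\ll m_X$ the dark photons are absent. The leading term is then the two-loop free energy of the electron plasma, which gives $|w|=5\pi\alpha T^4/72$ [6]. Integrated up to $T=m_X$, this adds only about 3% to the integral in Eq. (23).

For $T\gg m_X$, the term linear in $T$ comes from the zero Matsubara mode of Eq. (12). Debye screening suppresses one of its three polarizations, which reduces $w$.

## Appendix B: Scalar Loops and Ultraviolet Corrections

Here we estimate by power counting the contributions not included in Eq. (12).

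For $q=0$ the scalars decouple and have their own $O(2)$. Each harmonic $\cos j\theta$ therefore requires $2j$ powers of $q$, as well as $j$ powers of $g_1^2-g_2^2$. Together these supply a factor $A^j$. By Eq. (5), each harmonic also requires an insertion of $v^2$ or $\lambda$.

The leading diagram with a scalar propagator has two loops. An $X$–$B$ loop corrects the kinetic term of $\Phi_a$ by $\delta Z_a\sim\epsilon_a^2\Lambda^2/[16\pi^2(2f)^2]$. Inserting this into the loop of the radial mode, whose mass is $m_r^2=8\lambda f^2$, gives

$$
\delta V\sim\frac{m_r^2\Lambda^2}{32\pi^2}\sum_a\delta Z_a\,n_a^2\ \supset\ \frac{\lambda\Lambda^4}{(16\pi^2)^2}\,A\cos\theta .\tag{B1}
$$

Diagrams with $v^2$ in place of $\lambda$ are smaller when $m_r\gg m_X$.

For $\lambda=10^{-21}$, the coefficient of $A\cos\theta$ is $4\times10^{-10}\ {\rm GeV}^4$, three orders of magnitude below Eq. (18). For $N=2$ this harmonic cancels. The next one carries another factor of $A$, and so lies below the amplitude $1.4\times10^{-9}A^2\ {\rm GeV}^4$ of Eq. (19). This value of $\lambda$ corresponds to $m_r\simeq10^{-10}f$, so the radial mode can be heavier than a TeV throughout Table I.

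The cancellation in Eq. (10) is insensitive to higher-derivative terms quadratic in the vectors, provided they respect the symmetries. Such terms turn $g_a^2$ and $v^2$ into functions of $s/\Lambda^2$. The $\theta$-dependent part of $\Pi$ remains proportional to $v^4(g_1^2-g_2^2)/s^2$ at large $s$.

The vector masses could also come from two Higgs fields related by an exchange symmetry. Gauge loops would then split their squared expectation values by a fraction of order $(g_1^2-g_2^2)/16\pi^2$. This restores a quadratic divergence of size

$$
\delta V\sim\frac{\mu^2\Lambda^2}{16\pi^2}\,\frac{g_2^2-g_1^2}{16\pi^2}\cos\theta\sim\frac{m_X^4}{(16\pi^2)^2}\frac{\Lambda^2}{v^2}\,A\cos\theta .\tag{B2}
$$

For $v\gtrsim\Lambda$ it is at least a loop factor below Eq. (14).

Finally, the nonrenormalizable vertices in Eq. (4) are suppressed by the scale $2f/\epsilon_a$. This exceeds $10^{18}$ GeV throughout Table I, so the effective theory is very weakly coupled at the cutoff.

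## Appendix C: Equivalence Principle Tests

The Fourier transform of $G(s)/s$ shows that $\phi$ shifts the potential between two unit charges by $\alpha\,d_e\kappa\phi\,h(r)/r$, where

$$
h(r)=1-\frac{m_2^2e^{-m_1r}-m_1^2e^{-m_2r}}{m_2^2-m_1^2}.\tag{C1}
$$

This function equals 1 at atomic distances and vanishes linearly at the origin.

For a pointlike coupling, the scalar charge per unit mass is dominated by the nuclear Coulomb energy. For a nucleus with mass number $A_n$ it is $Q\simeq7.7\times10^{-4}Z(Z-1)/A_n^{4/3}$ [5]. This gives $2.0\times10^{-3}$ for titanium, $4.1\times10^{-3}$ for platinum and about $1.7\times10^{-3}$ for the Earth.

To estimate the effect of $h$, we model the nucleus as a uniform sphere of radius $R=1.2A_n^{1/3}$ fm, for which $\langle1/r\rangle=6/(5R)$. We evaluate the slowly varying function $h(r)/r$ at the mean separation, $r\simeq R$. The charges are then multiplied by $5h(R)/6$. For the benchmark this factor is 0.31 for titanium, 0.45 for platinum and about 0.28 for the Earth.

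For $m_\phi\lesssim10^{-14}$ eV the Eötvös parameter becomes

$$
|\eta|\simeq d_e^2\,Q_\oplus\,|Q_{\rm Pt}-Q_{\rm Ti}|\simeq6\times10^{-7}\,d_e^2 ,\tag{C2}
$$

about six times smaller than for a pointlike coupling. MICROSCOPE measured $\eta=(-1.5\pm2.3\pm1.5)\times10^{-15}$ [7]. Requiring $|\eta|\lesssim7\times10^{-15}$ gives $d_e\lesssim10^{-4}$.
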